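\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[bookmarksnumbered]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\jcal}{\mathcal{J}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Map}{Map}
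\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\Homog}{Homog}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\Trip}{Trip}
\DeclareMathOperator{\coAlg}{coAlg}
\DeclareMathOperator{\coCom}{coCom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Classifying Polynomial Functors in Orthogonal Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend the classification of $n$--homogeneous functors in orthogonal
calculus to all $n$--polynomial functors with values in spaces, or in any compactly
generated $\infty$--category. They are the coalgebras for a comonad on a category of
stable diagrams indexed by inner product spaces of dimension at most $n$. No basepoint,
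connectivity or convergence hypothesis is needed. Such a classification was previously
known for stable targets. As an application, we show that stabilisation identifies
reduced space-valued functors with layers in degrees $m$ to $n$ with cocommutative
coalgebras if and only if $\lfloor n/m\rfloor!$ is inverted. In particular, we obtain an
algebraic model for rational $n$--polynomial functors.
\end{abstract}

\section{Introduction}

Orthogonal calculus resolves a functor $F$, from the category $\jcal$ of finite
dimensional real inner product spaces to spaces, into a tower of polynomial
approximations $T_nF$. The fibre of $T_nF\to T_{n-1}F$ is $n$--homogeneous, and Weiss
\cite{Wei95} proved that such functors correspond, up to homotopy, to spectra with an
$O(n)$--action. Barnes and Oman \cite{BO13} strengthened this to a zig-zag of Quillen
equivalences. These theorems describe the layers one at a time. To describe $T_nF$
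itself, one must also know all the ways in which the layers can be attached to one another.

That problem has been solved for functors to spectra. Malin and Taggart \cite{MT24}
classify stable Weiss towers by coalgebra structures on their derivatives. Barnes,
K\k{e}dziorek and Taggart \cite{BKT25} identify $n$--polynomial functors to spectra with
diagrams $\jcal_{\leqslant n}^{\op}\to\Sp$, where $\jcal_{\leqslant n}$ consists of the
inner product spaces of dimension at most $n$. However, the motivating examples
$BO(V)$ and $B\mathrm{Top}(V)$ take values in spaces. In that setting the classification
theorems known to us, including the rational one of Barnes \cite{Bar17} and the localised
ones of Taggart \cite{Tag21}, are about homogeneous functors.

In this paper we classify all $n$--polynomial functors to spaces. More generally, let
$\ccal$ be any compactly generated $\infty$--category and let $B$ be an object of $\ccal$.
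Stabilising over $B$ and then applying $T_n$ defines a left adjoint $L$, with associated
comonad $Q$. Theorem \ref{thm:main} states that $L$ induces an equivalence of
$\infty$--categories
\[
\left\{\begin{array}{c}
n\text{--polynomial functors } F\colon\jcal\to\ccal\\
\text{with an equivalence } F(\rr^\infty)\simeq B
\end{array}\right\}
\ \simeq\ \coAlg_Q\bigl(\Aug_n(\ccal_{/B})\bigr).
\]
An object of $\Aug_n(\ccal_{/B})$ is a diagram
$\jcal_{\leqslant n}^{\op}\to\Sp(\ccal_{/B})$ with an augmentation. For spaces, $Q$ has a
finite filtration whose layers are symmetric powers. The functors need not be based, and
their derivatives need not be bounded below or of finite type. We also give an inductive
form of the classification, in terms of $k$--invariants, in Theorem \ref{thm:triples}.

It is natural to ask whether $Q$--coalgebras are simply cocommutative coalgebras, as in
Quillen's rational homotopy theory \cite{Qui69}. We determine exactly when this is so.
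Let $\Lambda$ be a subring of $\qq$ and let $1\leqslant m\leqslant n$. Consider the
$n$--polynomial functors to spaces that are contractible at $\rr^\infty$ and whose
derivatives are $\Lambda$--local and vanish below degree $m$. Stabilisation gives a functor
\[
\Red^m_{n,\Lambda}\longrightarrow\coCom^m_{n,\Lambda}
\]
from these to cocommutative coalgebras in $\Fun(\jcal_{\leqslant n}^{\op},\Sp_\Lambda)$
whose counit is a $T_{m-1}$--equivalence. Theorem \ref{thm:tame} states that this is an
equivalence if and only if $\lfloor n/m\rfloor!$ is a unit of $\Lambda$. The based case
with $m=n$ and $\Lambda=\zz$ is the classification of homogeneous functors. At the other
extreme, $m=1$ and $\Lambda=\qq$, we obtain a model for rational $n$--polynomial functors
in terms of chain complexes. When the factorial is not inverted, we offer no closed
formula to replace the comonadic and inductive descriptions.

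Several of our ideas come from other parts of homotopy theory. Arone and Ching \cite{AC15}
introduced the comonadic classification of Taylor towers in Goodwillie calculus. Our
estimates on cubes are modelled on the connectivity estimates of Dundas \cite{Dun97} and
of Blomquist and Harper \cite{BH16}, with polynomial degree in place of connectivity. The
role of Tate constructions in splitting towers is taken from Kuhn \cite{Kuh04}. That the
Tate diagonal separates spaces from cocommutative coalgebras is a theme of Heuts
\cite{Heu21}.

\subsubsection*{Organisation}
Section \ref{sec:poly} recalls polynomial functors and the known classification theorems.
In section \ref{sec:hurewicz} we prove a Hurewicz theorem, and in section \ref{sec:kinv}
we use it to obtain the inductive classification. Section \ref{sec:filtration} constructs
a filtration of $L$ and derives the estimates on cubes. These three sections concern
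functors to spaces, and section \ref{sec:target} transfers their results to other targets.
The main theorem is proved in section \ref{sec:main}, and the application to cocommutative
coalgebras occupies section \ref{sec:tame}.

The homogeneous classification of \cite{Wei95,BO13} and the stable classification of
\cite{BKT25} are inputs to our argument, and we do not reprove them.

\section{Polynomial functors}\label{sec:poly}

We begin by fixing notation and stating the results that we take from the literature. We
work with $\infty$--categories, so all limits and colimits are homotopy limits and
colimits. We write $\scal$ for spaces, $\Sp$ for spectra and $\sph$ for the sphere
spectrum, or the constant functor at it. The morphisms of $\jcal$ are the linear
isometries. Throughout, $n\geqslant1$ and $\ccal$ is a compactly generated
$\infty$--category.

\begin{definition}
For $F\colon\jcal\to\ccal$, let
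\[
\tau_nF(V)=\lim_{0\neq U\subset\rr^{n+1}}F(U\oplus V),\qquad T_nF=\colim_k\tau_n^kF,
\]
where the limit is over the topological poset of non-zero subspaces. The functor $F$ is
\textbf{$n$--polynomial} if $F\to\tau_nF$ is an equivalence. These functors form the
$\infty$--category $\Poly_n(\ccal)$. The same formulae define $T_0F$, which is constant at
$F(\rr^\infty)=\colim_kF(\rr^k)$. We call $F$ \textbf{reduced} if $T_0F$ is terminal, and
write $\Red_n(\ccal)$ for the reduced $n$--polynomial functors. For pointed $\ccal$, the
$n$--polynomial functors with $T_{n-1}F\simeq\ast$ are \textbf{$n$--homogeneous} and form
$\Homog_n(\ccal)$.
\end{definition}

For $\ccal=\scal$, the following facts are in \cite[Sections 4--6]{Wei95} and
\cite{Wei98}; see also \cite[Sections 5 and 6]{BO13}. The functor $F\mapsto\tau_nF(V)$ is
corepresented by the sphere bundle $S\gamma_{n+1}(V,-)$, which is a finite colimit of
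representable functors. The functor $T_n$ is left adjoint to the inclusion of
$\Poly_n(\scal)$, and it preserves finite limits and filtered colimits. Every
$(n-1)$--polynomial functor is $n$--polynomial.

The last two statements hold for all $\ccal$, because the functors $\Map(c,-)$ with $c$
compact commute with $\tau_n$ and $T_n$ and jointly detect equivalences. In particular,
$\Omega^\infty$ commutes with $T_n$, and $\Sigma^\infty_+$ preserves $T_n$--equivalences.
For functors to spectra, $T_n$ preserves all colimits, and $\Poly_n(\Sp)$ is closed under
objectwise limits and colimits.

Write $S^{kV}$ for the functor $V\mapsto\Sigma^\infty S^{\rr^k\otimes V}$. For a spectrum
$\Theta$ with an action of $O(k)$, let
\[
H_k\Theta=(\Theta\wedge S^{kV})_{hO(k)}.
\]

\begin{theorem}[{\cite[Theorem 7.3]{Wei95}, \cite[Sections 8, 10 and 11]{BO13}}]\label{thm:homog}
For $k\geqslant1$, both of the functors below are equivalences.
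\[
\Sp^{BO(k)}\xrightarrow{\ H_k\ }\Homog_k(\Sp)\xrightarrow{\ \Omega^\infty\ }\Homog_k(\scal_\ast)
\]
\end{theorem}

\begin{theorem}[{\cite[Sections 2 and 3]{BKT25}}]\label{thm:bkt}
The functors $S^{kV}$ for $0\leqslant k\leqslant n$ are compact generators of
$\Poly_n(\Sp)$. Sending $E$ to $\rr^k\mapsto\map(S^{kV},E)$ defines an equivalence
\[
\Poly_n(\Sp)\simeq\Fun(\jcal_{\leqslant n}^{\op},\Sp),
\]
under which $S^{kV}$ corresponds to $\Sigma^\infty_+\jcal(-,\rr^k)$.
\end{theorem}

We need two ways of recognising $T_n$--equivalences. Define the \textbf{shift} of $F$ by
$s^aF(V)=F(\rr^a\oplus V)$.

\begin{lemma}\label{lem:detect}
\begin{enumerate}
\item[(i)] The shift commutes with $T_n$, and a map $f$ is a $T_n$--equivalence if and
only if $s^af$ is.
\item[(ii)] Let $Z\colon\jcal\to\Sp$. If there is a $b$ such that $Z(V)$ is
$((n+1)\dim V-b)$--connective for all $V$ of large dimension, then $T_nZ\simeq0$.
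\end{enumerate}
\end{lemma}
\begin{proof}
The shift commutes with $\tau_n$. If a map of $n$--polynomial functors is an equivalence
in dimensions greater than $d$, then the formula for $\tau_n$ shows that it is one in
dimension $d$. This gives (i).

By \cite[Lemma e.3]{Wei98}, if a map of space-valued functors is
$((n+1)\dim V-b)$--connected for all $V$, then $\tau_n$ improves this estimate by one.
Hence such a map is a $T_n$--equivalence. For (ii), apply this to each map
$\Omega^\infty\Sigma^jZ\to\ast$, increasing $b$ to allow for the small dimensions.
\end{proof}

\begin{definition}
A functor $E\in\Poly_n(\Sp)$ has \textbf{order at least $k$} if $T_{k-1}E\simeq0$. By
convention, every $E$ has order at least $0$.
\end{definition}

The objects of order at least $k$ are closed under colimits, desuspensions and extensions.
An object of order at least $n+1$ is zero. The monoidal structure in the next lemma is
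also noted in \cite[Section 2]{BKT25}.

\begin{lemma}\label{lem:order}
The formula $E\otimes E'=T_n(E\wedge E')$ makes $\Poly_n(\Sp)$ presentably symmetric
monoidal. If $E$ and $E'$ have orders at least $a$ and $b$, then $E\otimes E'$ has order
at least $a+b$. Each object of order at least $1$ is a filtered colimit of objects
$E_\alpha$ of order at least $1$ such that $E_\alpha(V)$ is
$(\dim V-c_\alpha)$--connective for some constant $c_\alpha$.
\end{lemma}
\begin{proof}
The $T_n$--acyclic functors to spectra are generated, under colimits and desuspensions, by
the cofibres of the maps $\Sigma^\infty_+f$, where $f$ runs over the projections
$S\gamma_{n+1}(V,-)\to\jcal(V,-)$. For any $K\colon\jcal\to\scal$, the map $f\times K$ is
a $T_n$--equivalence, since $T_n$ preserves products. The functors $\Sigma^\infty_+K$
generate $\Fun(\jcal,\Sp)$, so the acyclic functors form an ideal for $\wedge$. This proves
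the first statement.

By the Weiss tower and Theorem \ref{thm:homog}, the objects of order at least $a$ are
generated by the $S^{kV}$ with $a\leqslant k\leqslant n$. Since
$S^{iV}\wedge S^{jV}=S^{(i+j)V}$ is $(i+j)$--homogeneous, orders add. Finally, these
generators are compact. So an object of order at least $1$ is a filtered colimit of
retracts of finite cell objects on $S^{V},\dots,S^{nV}$, and these have the stated
connectivity.
\end{proof}

On the representable diagrams of Theorem \ref{thm:bkt}, the product $\otimes$ is given by
the direct sum of inner product spaces, truncated to zero above dimension $n$. We write
$\Sym^jE=(E^{\otimes j})_{hO}$ with $O=\Sigma_j$ for the $j^{th}$ \textbf{symmetric power}
of $E$, and we use the same notation in other symmetric monoidal $\infty$--categories.

\section{Stabilisation and the Hurewicz theorem}\label{sec:hurewicz}

We now compare functors to spaces with functors to spectra. Until section
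\ref{sec:target} the target is $\scal$, and we abbreviate $\Red_n(\scal)$ to $\Red_n$. The
objects of $\Red_n$ are unbased and may take empty values, as the unit sphere functor
$V\mapsto S(V)$ does.

\begin{definition}
An \textbf{augmented functor} is a map $E\to\sph$ in $\Poly_n(\Sp)$ which is a
$T_0$--equivalence. These form the $\infty$--category $\Aug_n$. We write $\overline E$ for
the fibre of the augmentation and $RE$ for the fibre of
$\Omega^\infty E\to\Omega^\infty\sph$ over $1$.
\end{definition}

Thus an augmented functor is the same as an object $\overline E$ of order at least $1$
together with a map $\sph\to\Sigma\overline E$.

For any $F\colon\jcal\to\scal$, put $L_kF=T_k\Sigma^\infty_+F$, and let $\overline L_kF$ be
the fibre of $L_kF\to\sph$. We write $L$ for $L_n$. The functor $L$ preserves colimits,
inverts $T_n$--equivalences and takes products to tensor products. We have $T_kL=L_k$ for
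$k\leqslant n$. There is an adjunction
\[
L:\Red_n\rightleftarrows\Aug_n:R,
\]
and we denote its comonad $LR$ by $Q$.

The first lemma allows us to treat a reduced functor as if it were connected. It is a
variant of \cite[Proposition 5.10]{Wei95}.

\begin{lemma}\label{lem:component}
Let $G\in\Red_n$ have a basepoint $\ast\to G$, and let $G^\circ\subset G$ be the subfunctor
of basepoint components. For any $F\to G$, the map $F\times_GG^\circ\to F$ is a
$T_n$--equivalence. Moreover, a map of $n$--polynomial functors over $G$ is an equivalence
if it is one on the fibres over the basepoint.
\end{lemma}
\begin{proof}
Since $T_n$ preserves finite limits, $G'=T_nG^\circ$ is a subfunctor of $G$, objectwise a
union of components, and it contains $G^\circ$. Take $x\in G(V)$. As $G(\rr^\infty)$ is
contractible, the image of $x$ in $G(\rr^a\oplus V)$ lies in $G'$ for some $a$.

If a point $y\in G(W)$ has image in $G'(\rr\oplus W)$, then it has image in
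$G'(U\oplus W)$ for every $U\neq0$. So it lies in $\tau_nG'(W)=G'(W)$. By descending
induction on $a$, we get $x\in G'(V)$. Hence $G'=G$, and the first claim follows by
pulling back.

A map as in the second claim becomes an equivalence after pulling back to the objectwise
connected functor $G^\circ$. Now apply $T_n$ and use the first claim.
\end{proof}

The next result is a relative of the Blakers--Massey theorem for orthogonal calculus in
\cite[Section 7]{ABFJ26}. We deduce it directly from Theorem \ref{thm:homog}.

\begin{proposition}\label{prop:hurewicz}
Let $1\leqslant k\leqslant n$ and let $f\colon F\to G$ be a $T_{k-1}$--equivalence in
$\Red_n$. Then the square of unit maps below becomes a pullback after applying $T_k$.
\[
\xymatrix{F\ar[r]\ar[d]_f&RLF\ar[d]\\ G\ar[r]&RLG}
\]
\end{proposition}
\begin{proof}
The space $F(\rr^a)$ is non-empty for some $a$, and shifts commute with all the
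constructions involved. By Lemma \ref{lem:detect}(i), and since $0$ is initial in $\jcal$,
we may assume that $F$ has a basepoint. Let $P$ be the fibre of $f$, so that
$T_{k-1}P\simeq\ast$. By Lemma \ref{lem:component}, applied to $T_kG$, it suffices to show
that the map of vertical fibres is a $T_k$--equivalence. That map is the composite
\[
P\longrightarrow\Omega^\infty\overline LP\longrightarrow\Omega^\infty\fib(Lf).
\]

The functor $T_kP$ is based and $k$--homogeneous. The left adjoint of the equivalence
$\Omega^\infty$ of Theorem \ref{thm:homog} is $T_k\Sigma^\infty$. Applying $T_k$ to the
first map gives the unit of this adjunction at $T_kP$, which is therefore an equivalence.

For the second map, let $N_\bullet$ be the \v Cech nerve of $\ast\to G$, so that
$N_s\simeq(\Omega G)^s$, and let $P_\bullet=N_\bullet\times_GF$. Their realisations are
$G^\circ$ and $F\times_GG^\circ$. By Lemma \ref{lem:component}, $\fib(Lf)$ is the
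realisation of
\[
[s]\longmapsto\fib(LP_s\to LN_s)\simeq\overline LP\otimes LN_s,
\]
where we use $P_s\simeq P\times N_s$. The degeneracy from level $0$ to level $s$ is the
tensor product of $\overline LP$ with the map $\sph\to LN_s$. Now $\overline LP$ has order
at least $k$, and the cofibre of $\sph\to LN_s$ has order at least $1$ because $N_s$ is
reduced. By Lemma \ref{lem:order}, the degeneracy is a $T_k$--equivalence. So the
simplicial object becomes constant after applying $T_k$, and $\overline LP\to\fib(Lf)$ is
a $T_k$--equivalence.
\end{proof}

\section{Layers and \texorpdfstring{$k$}{k}-invariants}\label{sec:kinv}

Deloopings of the maps in the tower go back to \cite[Section 8]{Wei95}. We need them in a
functorial form which does not depend on basepoints, and Proposition \ref{prop:hurewicz}
provides this.

\begin{definition}\label{def:layer}
For $F\in\Red_n$ and $1\leqslant k\leqslant n$, the $k^{th}$ \textbf{stable layer} of $F$ is
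\[
D_kF=\fib(L_kF\longrightarrow L_kT_{k-1}F).
\]
It is $k$--homogeneous, so it has the form $H_k\partial_kF$ for a spectrum $\partial_kF$
with $O(k)$--action, the $k^{th}$ \textbf{derivative} of $F$. The connecting map
$L_kT_{k-1}F\to\Sigma D_kF$ is adjoint to the \textbf{$k$--invariant}
\[
\kappa_k\colon T_{k-1}F\longrightarrow\Omega^\infty\Sigma D_kF.
\]
\end{definition}

Let $\Trip_n$ be the $\infty$--category of triples $(G,\Theta,\kappa)$, where
$G\in\Red_{n-1}$, $\Theta\in\Sp^{BO(n)}$ and $\kappa\colon G\to\Omega^\infty\Sigma H_n\Theta$.
Here $\Red_0$ consists of the terminal functor alone.

\begin{theorem}\label{thm:triples}
Sending $(G,\Theta,\kappa)$ to the fibre of $\kappa$ is an equivalence
$\Trip_n\simeq\Red_n$. Its inverse sends $F$ to $(T_{n-1}F,\partial_nF,\kappa_n)$.
\end{theorem}
\begin{proof}
For $F\in\Red_n$, the functor $RLF$ is the fibre of
$RLT_{n-1}F\to\Omega^\infty\Sigma D_nF$. Proposition \ref{prop:hurewicz}, with $k=n$, then
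identifies $F$ naturally with the fibre of $\kappa_n$.

Conversely, let $F$ be the fibre of $\kappa$ for some triple $(G,\Theta,\kappa)$. Since
$T_{n-1}$ preserves finite limits, $T_{n-1}F\simeq G$. The adjoint
$LG\to\Sigma H_n\Theta$ of $\kappa$ comes with a null-homotopy on $LF$, so it factors
naturally through the cofibre $\Sigma D_nF$. We obtain a map
$\theta\colon D_nF\to H_n\Theta$ and a natural morphism of triples
\[
(G,\partial_nF,\kappa_n)\longrightarrow(G,\Theta,\kappa)
\]
which induces the identity of $F$ on fibres. Some shift $s^aF$ has a basepoint. Taking
fibres over its image in $s^aG$ shows that $s^a\Omega^\infty\theta$ is an equivalence. By
Lemma \ref{lem:detect}(i) and Theorem \ref{thm:homog}, $\theta$ is an equivalence.
\end{proof}

In particular, for based $F$ the functor $\Omega^\infty D_kF$ is the usual $k^{th}$ layer,
and $\partial_kF$ is the usual derivative.

\begin{corollary}\label{cor:layers}
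The functors $D_1,\dots,D_n$ on $\Red_n$ preserve finite limits and jointly detect
equivalences. For $E\in\Aug_n$ there is a natural equivalence
\[
D_kRE\simeq\fib(T_k\overline E\to T_{k-1}\overline E).
\]
\end{corollary}
\begin{proof}
Finite limits in $\Trip_k$ are formed in each of $G$ and $\Theta$, because
$\Omega^\infty\Sigma H_k$ preserves them. So the projection to $\Theta$ preserves finite
limits, as does $T_k$. Detection of equivalences follows from the theorem by induction on
$n$. For the last claim, let $D$ denote the displayed fibre. Then $T_kRE$ is naturally the
fibre of a map $T_{k-1}RE\to\Omega^\infty\Sigma D$, and the theorem applies.
\end{proof}

\begin{rmk}\label{rmk:kinv}
The space of $k$--invariants for a given $G$ and $\Theta$ is $\Map(LG,\Sigma H_n\Theta)$.
Under Theorem \ref{thm:bkt}, the functor $H_n\Theta$ is the diagram
$\rr^k\mapsto\Theta_{hO(n-k)}$. If the layers of the stable functor $LG$ are $H_k\Psi_k$,
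then the corresponding mapping spectrum has a finite filtration with quotients
$\map_{O(k)}(\Psi_k,\Sigma\Theta_{hO(n-k)})$ for $0\leqslant k\leqslant n$.
\end{rmk}

\section{A filtration of the stabilisation}\label{sec:filtration}

To prove that $L$ is comonadic we must show that it preserves certain totalisations. The
main tool is a filtration of $LF$ for a principal fibration $F\to G$. It comes from
applying Goodwillie calculus \cite{Goo03} to each fibre.

For a spectrum $X$ over $\sph$, let $\overline X$ be the fibre of $X\to\sph$. Let $q(X)$ be
$\Sigma^\infty_+$ of the fibre of $\Omega^\infty X\to\Omega^\infty\sph$ over $1$. This
defines a functor $q\colon\Sp_{/\sph}\to\Sp$ which preserves filtered colimits. We write
$P_jq$ for its Goodwillie approximations.

The pointed objects of $\Sp_{/\sph}$ are those of the form $\sph\vee Z$, and on them $q$ is
$\Sigma^\infty_+\Omega^\infty Z$. The Goodwillie tower of this functor has $j^{th}$ layer
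$\Sym^jZ$, and it converges when $Z$ is connected; see \cite{AK02}. For $j\geqslant1$,
restriction to pointed objects is an equivalence on $j$--homogeneous functors, by
\cite[Proposition 6.1.2.11]{HA}; compare \cite[Theorem 4.1]{Goo03}. We deduce three facts.
\begin{enumerate}
\item[(a)] We have $P_0q=\sph$, and the fibre of $P_jq(X)\to P_{j-1}q(X)$ is naturally
$\Sym^j\overline X$.
\item[(b)] The counit $q(X)\to X$ identifies $P_1q(X)$ with $X$.
\item[(c)] If $\overline X$ is $c$--connective with $c\geqslant1$, then the fibre of
$q(X)\to P_nq(X)$ is $((n+1)c-1)$--connective.
\end{enumerate}
For (c), note that $X\to\sph$ has a section in this case.

\begin{proposition}\label{prop:filtration}
Let $G\colon\jcal\to\scal$ be any functor, let $E\in\Poly_n(\Sp)$ have order at least $1$,
and let $F$ be the fibre of a map $\kappa\colon G\to\Omega^\infty\Sigma E$. There is a tower
\[
LF\simeq\Phi_n\longrightarrow\Phi_{n-1}\longrightarrow\cdots\longrightarrow\Phi_0=LG,
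\]
natural in $(G,E,\kappa)$, in which the fibre of $\Phi_j\to\Phi_{j-1}$ is
$LG\otimes\Sym^jE$.

If $G=\ast$, so that $F=RX$ for an augmented functor $X$ with $\overline X=E$, then
$\Phi_j=T_n(P_jq\circ X)$. In this case $\Phi_n\to\Phi_1$ is the counit $QX\to X$.
\end{proposition}
\begin{proof}
A point $g\in G(V)$ determines a map $\kappa(g)\colon\sph\to\Sigma E(V)$. Let
$X_g\in\Sp_{/\sph}$ be its fibre. The functor $g\mapsto\overline{X_g}$ is constant at
$E(V)$, and
\[
\Sigma^\infty_+F(V)\simeq\colim_{g\in G(V)}q(X_g).
\]
Define $\phi_j(V)=\colim_{g\in G(V)}P_jq(X_g)$ and $\Phi_j=T_n\phi_j$. By (a), the fibre of
$\phi_j(V)\to\phi_{j-1}(V)$ is $\Sigma^\infty_+G(V)\wedge\Sym^jE(V)$. This gives the layers,
and (b) gives the statement about the counit.

It remains to show that the fibre $Z$ of $\Sigma^\infty_+F\to\phi_n$ is $T_n$--acyclic. For
fixed $E$, the formation of $Z$ preserves colimits of functors $G$ over
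$\Omega^\infty\Sigma E$. So we may assume that $G=\jcal(W,-)$, in which case $\kappa$ is a
point of $\Omega^\infty\Sigma E(W)$. Write $E$ as a filtered colimit as in Lemma
\ref{lem:order}. The point $\kappa$ lifts to some stage, and $q$ and $P_nq$ preserve
filtered colimits. So we may also assume that $E(V)$ is $(\dim V-c)$--connective for all $V$.
For $\dim V>c$, fact (c) shows that $Z(V)$ is a colimit of
$((n+1)(\dim V-c)-1)$--connective spectra. Lemma \ref{lem:detect}(ii) completes the proof.
\end{proof}

We apply this filtration to cubes. Let $I$ be a finite set and let $Y$ be an $I$--cube, that
is, a functor on the poset of subsets of $I$. For $A\subset I$, write $Y|A$ for the
restriction of $Y$ to the subsets of $A$.

\begin{definition}
An $I$--cube $Y$ in $\Poly_n(\Sp)$ has \textbf{weight at least $w$} if, for every
$A\subset I$, the total fibre of $Y|A$ has order at least $w+|A|$. An $I$--cube $Y$ in
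$\Red_n$ is \textbf{regular} if $D_kY|A$ is cartesian whenever $1\leqslant k\leqslant n$ and
$|A|\geqslant k$.
\end{definition}

The cubes of weight at least $w$ are closed under colimits, desuspensions and extensions.
Constant cubes have weight at least $0$. Since $D_kY$ is a cube of $k$--homogeneous
functors, $Y$ is regular precisely when every $D_kY$ has weight at least $1$. By Corollary
\ref{cor:layers}, if $X$ is a cube in $\Aug_n$ and $\overline X$ has weight at least $1$,
then $RX$ is regular.

\begin{lemma}\label{lem:weight}
If $Y$ and $Y'$ are $I$--cubes of weights at least $w,w'\geqslant0$, then their vertexwise
tensor product has weight at least $w+w'$. Hence $\Sym^jY$ has weight at least $jw$.
\end{lemma}
\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being Lemma \ref{lem:order}. By
induction, only the total fibre of the whole cube needs attention. Choose $i\in I$ and
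regard $Y$ as a map $Y_0\to Y_1$ of $(I\setminus\{i\})$--cubes, with fibre $Y_f$. Then $Y_0$
has weight at least $w$ and $Y_f$ has weight at least $w+1$, so $Y_1$ has weight at least
$w$. Do the same for $Y'$.

The fibre of $Y_0\otimes Y'_0\to Y_1\otimes Y'_1$ is an extension of $Y_f\otimes Y'_0$ and
$Y_1\otimes Y'_f$. By induction, both have weight at least $w+w'+1$. So the total fibre of
$Y\otimes Y'$ has order at least $w+w'+1+(|I|-1)$, as required.
\end{proof}

\begin{proposition}\label{prop:cubes}
\begin{enumerate}
\item[(i)] If $Y$ is a regular cube in $\Red_n$, then $\overline LY$ has weight at least $1$.
\item[(ii)] If $X$ is a cube in $\Aug_n$ and $\overline X$ has weight at least $1$, then the
fibre of the counit $QX\to X$ has weight at least $2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), we show by induction on $k$ that $\overline LT_kY$ has weight at least $1$. It is
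zero for $k=0$. Given the claim for $k-1$, the cube $LT_{k-1}Y$ is an extension of
$\overline LT_{k-1}Y$ and a constant cube, so it has weight at least $0$. By Theorem
\ref{thm:triples} and Proposition \ref{prop:filtration}, the fibre of
$\overline LT_kY\to\overline LT_{k-1}Y$ is a finite extension of the cubes
\[
LT_{k-1}Y\otimes\Sym^jD_kY,\qquad 1\leqslant j\leqslant n.
\]
These have weight at least $1$ by Lemma \ref{lem:weight}.

For (ii), Proposition \ref{prop:filtration} expresses the fibre as a finite extension of
the cubes $\Sym^j\overline X$ with $2\leqslant j\leqslant n$.
\end{proof}

\section{Changing the target}\label{sec:target}

We now return to an arbitrary compactly generated $\ccal$, with compact objects
$\ccal^\omega$ and stabilisation $\Sp(\ccal)$. This generality is useful even for spaces,
since it lets us remove the hypothesis that functors are reduced.

Define $\Aug_n(\ccal)$ to be the $\infty$--category of $T_0$--equivalences
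$E\to\Sigma^\infty_+\ast$ in $\Poly_n(\Sp(\ccal))$. As before, such an object is a reduced
functor $\overline E$ together with a map $\kappa\colon\ast\to\Omega^\infty\Sigma\overline E$.
We let $RE$ be the fibre of $\kappa$. The functor $L=T_n\Sigma^\infty_+$ is left adjoint to
$R\colon\Aug_n(\ccal)\to\Red_n(\ccal)$, and again we put $Q=LR$. The definitions of $D_k$,
$\Trip_n$, order, weight and regularity make sense without change.

\begin{proposition}\label{prop:target}
There is an equivalence
$\Poly_n(\Sp(\ccal))\simeq\Fun(\jcal_{\leqslant n}^{\op},\Sp(\ccal))$.
Theorem \ref{thm:triples}, Corollary \ref{cor:layers} and Proposition \ref{prop:cubes} hold
for functors to $\ccal$. The functor $L\colon\Red_n(\ccal)\to\Aug_n(\ccal)$ is conservative.
\end{proposition}
\begin{proof}
Write $\Lex(\dcal)$ for the functors $(\ccal^\omega)^{\op}\to\dcal$ that preserve finite
limits. Then $\ccal\simeq\Lex(\scal)$ and $\Sp(\ccal)\simeq\Lex(\Sp)$. We denote evaluation
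at $c\in\ccal^\omega$ by a subscript $c$. Evaluation preserves limits and filtered colimits,
and on $\Sp(\ccal)$ it preserves all colimits. So it commutes with $T_k$, $H_k$ and
$\Omega^\infty$, and we obtain
\begin{gather*}
\Poly_n(\Sp(\ccal))\simeq\Lex(\Poly_n(\Sp)),\qquad \Red_n(\ccal)\simeq\Lex(\Red_n),\\
\Trip_n(\ccal)\simeq\Lex(\Trip_n),\qquad \Aug_n(\ccal)\simeq\Lex(\Aug_n).
\end{gather*}
The last equivalence sends $(\overline E,\kappa)$ to $c\mapsto(\overline E_c,\kappa_c)$, and
so $(RE)_c=R(E_c)$. Applying $\Lex$ to Theorem \ref{thm:bkt} gives the first statement.

Let $\ell\colon\Fun((\ccal^\omega)^{\op},\Sp)\to\Sp(\ccal)$ be left adjoint to the inclusion.
It preserves colimits and finite limits, so it commutes with each $T_k$ and with total
fibres. Therefore it takes a family of cubes of weight at least $w$, indexed by $c$, to a
cube of weight at least $w$.

Applying $\ell$ to $\overline E$, and composing $\kappa$ with the unit of $\ell$, gives a
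left adjoint to the inclusion $\Aug_n(\ccal)\subset\Fun((\ccal^\omega)^{\op},\Aug_n)$.
Composing adjunctions, we find that
\begin{equation}\label{eq:ell}
\begin{aligned}
\overline L_kF&\simeq\ell\bigl(c\mapsto\overline L_k(F_c)\bigr),\\
\fib(QE\to E)&\simeq\ell\bigl(c\mapsto\fib(Q(E_c)\to E_c)\bigr).
\end{aligned}
\end{equation}
The first formula gives $D_kF\simeq\ell(c\mapsto D_k(F_c))$. By Corollary \ref{cor:layers},
the functor $c\mapsto D_k(F_c)$ already preserves finite limits, so
$(D_kF)_c\simeq D_k(F_c)$. The $k$--invariants correspond under this equivalence. Theorem
\ref{thm:triples} and Corollary \ref{cor:layers} for $\ccal$ now follow by applying $\Lex$.

Weight and regularity can be tested at each $c$. So Proposition \ref{prop:cubes} for
$\ccal$ follows from the case of spaces and \eqref{eq:ell}.

Finally, suppose that $Lf$ is an equivalence, so that $L_kf$ is one for each
$k\leqslant n$. If $T_{k-1}f$ is an equivalence, then so is $D_kf$ by Definition
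\ref{def:layer}, and hence so is $T_kf$ by Theorem \ref{thm:triples}. Since $T_0f$ is an
equivalence, induction shows that $f$ is one.
\end{proof}

When $\ccal$ is pointed, a triple with $G=\ast$ is just an object $\Theta$. Thus
$\Homog_n(\ccal)\simeq\Sp(\ccal)^{BO(n)}$ for every pointed, compactly generated $\ccal$.

\section{The classification of \texorpdfstring{$n$}{n}-polynomial functors}\label{sec:main}

We can now prove the main theorem. For $B\in\ccal$, let $\Poly_n(\ccal)_B$ be the
$\infty$--category of $n$--polynomial functors $F$ equipped with an equivalence
$F(\rr^\infty)\simeq B$. Every $n$--polynomial functor belongs to one of these.

\begin{theorem}\label{thm:main}
Let $\ccal$ be a compactly generated $\infty$--category, let $B\in\ccal$ and let
$n\geqslant1$. Stabilisation over $B$ induces an equivalence
\[
\Poly_n(\ccal)_B\xrightarrow{\ \simeq\ }\coAlg_Q\bigl(\Aug_n(\ccal_{/B})\bigr).
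\]
The inverse sends a coalgebra $X$ to the finite totalisation $\Tot_{n-1}(RQ^\bullet X)$ of
its cobar construction.
\end{theorem}
\begin{proof}
The slice $\ccal_{/B}$ is compactly generated. Since constant functors are polynomial, a
functor to $\ccal_{/B}$ is $n$--polynomial if and only if its underlying functor to $\ccal$
is. So $\Poly_n(\ccal)_B\simeq\Red_n(\ccal_{/B})$, and we may assume that $B$ is terminal.

Let $X$ be a $Q$--coalgebra and let $Y^\bullet=RQ^\bullet X$ be its cobar construction. The
cosimplicial object $LY^\bullet=Q^{\bullet+1}X$ is split, with totalisation $X$. As in the
proof of the Barr--Beck theorem \cite[Section 4.7.3]{HA}, the comparison functor has a right
adjoint $X\mapsto\Tot Y^\bullet$ provided that these totalisations exist in $\Red_n(\ccal)$.
The counit of that adjunction is then the map $L\Tot Y^\bullet\to\Tot LY^\bullet\simeq X$.

We show that the totalisations exist and that the counit is an equivalence. The right
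adjoint is then fully faithful. Since $L$ is conservative, this proves the theorem. We use
Proposition \ref{prop:target} throughout.

The codegeneracies out of $Y^s$ form the $s$--cube $RC_s$, where $C_0=X$ and $C_s$ is the
counit $QC_{s-1}\to C_{s-1}$, regarded as an $s$--cube. We claim that $\overline{C_s}$ has
weight at least $1$. This is clear for $s=0$. If it holds for $s-1$, then Proposition
\ref{prop:cubes}(ii) shows that the fibre of $QC_{s-1}\to C_{s-1}$ has weight at least $2$.
This gives the required bound for the subsets $A$ that contain the new direction. It also
shows that $\overline{QC_{s-1}}$ has weight at least $1$, which deals with the remaining
subsets and proves the claim.

Hence $RC_s$ is regular, and $D_kRC_s$ is cartesian for $s\geqslant k$. In a stable
$\infty$--category, the fibre of $\Tot_s\to\Tot_{s-1}$ is the $s$--fold desuspension of the
total fibre of the codegeneracy $s$--cube. Therefore
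\begin{equation}\label{eq:tot}
\Tot_sD_kY^\bullet\xrightarrow{\ \simeq\ }\Tot_{s-1}D_kY^\bullet\qquad\text{for }s\geqslant k.
\end{equation}
Each $\Tot_s$ is a finite limit, namely that of the punctured $(s+1)$--cube of cofaces.
Corollary \ref{cor:layers} now shows that $\Tot_sY^\bullet\to\Tot_{s-1}Y^\bullet$ is an
equivalence for $s\geqslant n$. So $F=\Tot_{n-1}Y^\bullet$ is a totalisation of $Y^\bullet$
in $\Red_n(\ccal)$.

Let $K_s$ be the cube of cofaces, indexed by the subsets of $\{0,\dots,s\}$, with
$K_s(\emptyset)=F$ and $K_s(A)=Y^{|A|-1}$ otherwise. For non-empty $A$, the total fibre of
$D_kK_s|A$ is the fibre of
\[
D_kF\longrightarrow\Tot_{|A|-1}D_kY^\bullet.
\]
By \eqref{eq:tot} this vanishes when $|A|\geqslant k$, so $K_s$ is regular. Proposition
\ref{prop:cubes}(i) shows that the total fibre of $LK_s$ has order at least $s+2$. This total
fibre is the fibre of $LF\to\Tot_sLY^\bullet$, which is therefore an equivalence for all
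$s\geqslant n-1$. Hence $LF\simeq\Tot LY^\bullet$, as required.
\end{proof}

For based spaces and $B=\ast$, the theorem identifies the reduced $n$--polynomial functors
of \cite{BO13} with the coalgebras for $T_n\Sigma^\infty\Omega^\infty$ on reduced stable
$n$--polynomial functors. For unbased spaces we have $\scal_{/B}\simeq\Fun(B,\scal)$, and so
$\Poly_n(\scal)_B\simeq\Fun(B,\Red_n)$. This gives the following form of the classification.

\begin{corollary}\label{cor:spaces}
An $n$--polynomial functor $\jcal\to\scal$ is equivalent to the data of a space $B$ and a
functor $B\to\coAlg_Q(\Aug_n)$. The fibre of the counit $QE\to E$ has a natural finite
filtration with layers $\Sym^2\overline E,\dots,\Sym^n\overline E$.
\end{corollary}

\section{Cocommutative coalgebras}\label{sec:tame}

As an application, we decide when the comonad $Q$ can be replaced by the cocommutative
cooperad. The target is again $\scal$.

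Fix a subring $\Lambda\subset\qq$ and an integer $m$ with $1\leqslant m\leqslant n$, and put
$r=\lfloor n/m\rfloor$. A spectrum is \textbf{$\Lambda$--local} if its homotopy groups are
$\Lambda$--modules. Such spectra form the $\infty$--category $\Sp_\Lambda$, with unit
$\sph_\Lambda$. Let
\[
\acal=\Poly_n(\Sp_\Lambda)\simeq\Fun(\jcal_{\leqslant n}^{\op},\Sp_\Lambda),
\]
with the product $\otimes$ of Lemma \ref{lem:order}.

\begin{definition}
Let $\Red^m_{n,\Lambda}\subset\Red_n$ consist of the functors $F$ such that every
$\partial_kF$ is $\Lambda$--local and $\partial_kF\simeq0$ for $k<m$. Let
$\vcal\subset\acal_{/\sph_\Lambda}$ consist of the $T_{m-1}$--equivalences
$E\to\sph_\Lambda$. Let $\coCom^m_{n,\Lambda}$ be the $\infty$--category of counital
cocommutative (that is, $E_\infty$) coalgebras in $\acal$ whose counit lies in $\vcal$.
\end{definition}

Since $L$ takes products to tensor products, the diagonal of $F$ makes
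$\sph_\Lambda\wedge LF$ a cocommutative coalgebra. We shall compare two comonads on $\vcal$.
The first comes from the main theorem.

\begin{lemma}\label{lem:localQ}
The functor $\sph_\Lambda\wedge L\colon\Red^m_{n,\Lambda}\to\vcal$ is comonadic.
\end{lemma}
\begin{proof}
Let $\vcal'\subset\Aug_n$ consist of those $E$ for which $\overline E$ is $\Lambda$--local
and has order at least $m$. If $F\in\Red^m_{n,\Lambda}$, then $\overline LF$ is a finite
extension of objects $LT_{k-1}F\otimes\Sym^jD_kF$ with $j\geqslant1$, by Proposition
\ref{prop:filtration}. So $LF\in\vcal'$. Conversely, if $LF\in\vcal'$, then the formula
$D_kF=\fib(\overline L_kF\to\overline L_kT_{k-1}F)$ and induction on $k$ show that
$F\in\Red^m_{n,\Lambda}$.

By Corollary \ref{cor:layers}, $R$ takes $\vcal'$ into $\Red^m_{n,\Lambda}$. Hence $Q$
preserves $\vcal'$, and Theorem \ref{thm:main} identifies $\Red^m_{n,\Lambda}$ with the
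$Q$--coalgebras in $\vcal'$. Finally, $\sph_\Lambda\wedge-$ is an equivalence
$\vcal'\to\vcal$. Indeed, for $\Lambda$--local $\overline E$, maps
$\sph\to\Sigma\overline E$ are the same as maps $\sph_\Lambda\to\Sigma\overline E$.
\end{proof}

The second comonad is the cofree coalgebra. Cofree coalgebras are usually hard to describe,
but here the $(r+1)$--fold tensor power of $\overline E$ vanishes for every $E\in\vcal$.

\begin{lemma}\label{lem:cofree}
Suppose that $r!$ is a unit of $\Lambda$. Then the forgetful functor
$\coCom^m_{n,\Lambda}\to\vcal$ is comonadic. For its comonad $\Gamma$, the $r$--fold
comultiplication and the counit $\Gamma E\to E$ induce an equivalence
\[
\Gamma E\xrightarrow{\ \simeq\ }(E^{\otimes r})^{h\Sigma_r}.
\]
\end{lemma}
\begin{proof}
We dualise, and work in the presentably symmetric monoidal stable $\infty$--category
$\dcal=\Ind(\acal^{\op})$, formed in a larger universe. Write $\mathbf1$ for its unit. For
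$j\leqslant r$, the homotopy orbits of a $\Sigma_j$--action on an object of $\dcal$ are a
retract of that object, by the transfer. So these homotopy orbits preserve $\acal^{\op}$,
where they are the homotopy fixed points of $\acal$.

The forgetful functor from commutative algebras in $\dcal$ to $\dcal_{\mathbf1/}$ is
monadic, with left adjoint
\[
\Free(E)=\Sym(E)\otimes_{\Sym(\mathbf1)}\mathbf1.
\]
Take $\mathbf1\to E$ in $\vcal^{\op}$ and let $Z$ be its cofibre in $\dcal$. Then
$Z^{\otimes(r+1)}\simeq0$ by Lemma \ref{lem:order}.

Filter $E$ by $\mathbf1$ in degree $0$ and $E$ in all positive degrees, and form the
multiplication map $\Sym^rE\to\Free(E)$ in filtered objects. Both the colimit and the
associated graded are symmetric monoidal functors that preserve colimits. So the associated
graded of the multiplication map is
\[
\bigoplus_{j=0}^r\Sym^jZ\otimes\mathbf1_{h\Sigma_{r-j}}\longrightarrow
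\bigoplus_{j\geqslant0}\Sym^jZ.
\]
This is an equivalence, because $\mathbf1_{h\Sigma_{r-j}}\simeq\mathbf1$ and
$\Sym^jZ\simeq0$ for $j>r$. Hence $\Sym^rE\simeq\Free(E)$.

The cofibre of $\mathbf1\to\Free(E)$ is a finite extension of the objects $\Sym^jZ$ with
$1\leqslant j\leqslant r$. So the monad $\Free$ preserves $\vcal^{\op}$, and its algebras in
$\vcal^{\op}$ form the opposite of $\coCom^m_{n,\Lambda}$.
\end{proof}

\begin{theorem}\label{thm:tame}
The functor
\[
\sph_\Lambda\wedge L\colon\Red^m_{n,\Lambda}\longrightarrow\coCom^m_{n,\Lambda}
\]
is an equivalence if and only if $\lfloor n/m\rfloor!$ is a unit of $\Lambda$. Otherwise it
is not essentially surjective.
\end{theorem}
\begin{proof}
Suppose that $r!$ is a unit. The functor lies over $\vcal$, and both sides are comonadic
over $\vcal$. So it suffices to show that the induced map of comonads is an equivalence. By
Lemma \ref{lem:cofree}, we must show that the $r$--fold diagonal and the counit give an
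equivalence
\begin{equation}\label{eq:diag}
\sph_\Lambda\wedge QE\longrightarrow\bigl((\sph_\Lambda\wedge E)^{\otimes r}\bigr)^{h\Sigma_r}
\end{equation}
for each $E\in\vcal'$.

Homotopy fixed points for $\Sigma_r$ agree with homotopy orbits here, and so commute with
$T_n$. Thus \eqref{eq:diag} is obtained by evaluating the natural map
\[
\delta\colon\sph_\Lambda\wedge q(X)\longrightarrow
\gamma(X)=\bigl((\sph_\Lambda\wedge X)^{\wedge r}\bigr)^{h\Sigma_r},\qquad X\in\Sp_{/\sph},
\]
at $X=E(V)$ and applying $T_n$. Since $\Sym^j\overline E\simeq0$ for $j>r$, Proposition
\ref{prop:filtration} gives $QE\simeq T_n(P_rq\circ E)$. The functor $\gamma$ is
$r$--excisive. It is therefore enough to show that $\delta$ is an equivalence on $P_0$ and on
the Goodwillie layers of degrees $1$ to $r$.

This can be checked on pointed objects $X=\sph\vee Z$. Omitting the localisation from the
notation, we have
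\[
\gamma(\sph\vee Z)\simeq\bigvee_{j=0}^r(Z^{\wedge j})^{h\Sigma_j},
\]
and the $j^{th}$ summand is $j$--homogeneous. The $j^{th}$ component of $\delta$ is given by
the $j$--fold diagonal and the counit. For $j=0$ it is the collapse map to $\sph$, which is
a $P_0$--equivalence. For $j\geqslant1$, the induced map of $j^{th}$ cross effects is the
smash product of counits
\[
\Sigma^\infty\Omega^\infty Z_1\wedge\dots\wedge\Sigma^\infty\Omega^\infty Z_j
\longrightarrow Z_1\wedge\dots\wedge Z_j.
\]
This becomes an equivalence after linearising in each variable. So $\delta$ is an
equivalence on the $j^{th}$ layer, which proves the first half of the theorem.

Now suppose that some prime $p\leqslant r$ is not a unit of $\Lambda$. Let
$X=\sph_\Lambda\wedge S^{mV}$. As $pm\leqslant n$, the functor $X^{\wedge p}$ is
$n$--polynomial, and so it equals $X^{\otimes p}$. Let $C=\sph_\Lambda\vee X$ be the
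square-zero coalgebra on $X$, and let $\pi\colon C\to X$ be the projection. Then
$C\in\coCom^m_{n,\Lambda}$, and the composite
\[
C\longrightarrow(C^{\otimes p})^{hC_p}\longrightarrow(X^{\wedge p})^{hC_p}
\]
of the comultiplication and $\pi^{\otimes p}$ is null. Here $C_p$ is the cyclic group of
order $p$. Assume that $C\simeq\sph_\Lambda\wedge LF$ as coalgebras, and let
$u\colon\Sigma^\infty_+F\to C$ be the canonical map.

We use the Tate diagonal $\Delta\colon Z\to(Z^{\wedge p})^{tC_p}$ of
\cite[Section III.1]{NS18}. It is natural in the spectrum $Z$, and for $Z=\sph$ it is the
unit of $\sph^{tC_p}$. On a suspension spectrum $\Sigma^\infty_+K$, it agrees naturally with
the map induced by the diagonal of the space $K$. Indeed, a natural transformation out of
$\Sigma^\infty_+$ is determined by its value at a point. It follows that the composite
\[
\Sigma^\infty_+F\xrightarrow{\ u\ }C\xrightarrow{\ \pi\ }X
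\xrightarrow{\ \Delta\ }(X^{\wedge p})^{tC_p}
\]
factors through the null map above.

The target is $\Lambda$--local and $n$--polynomial, since it is made from $X^{\wedge p}$ by
objectwise limits and colimits. The map $u$ is the universal map to such a functor, so
$\Delta\pi$ is null. As $\pi$ has a section, $\Delta$ is null on $X$. Evaluating at $V=0$,
we conclude that
\[
\sph\longrightarrow\sph_\Lambda\xrightarrow{\ \Delta\ }(\sph_\Lambda^{\wedge p})^{tC_p}
\longrightarrow H\mathbb F_p^{tC_p}
\]
is null. The last map exists because $p$ is not a unit of $\Lambda$. But this composite is
the unit of a non-zero ring spectrum, which is a contradiction.
\end{proof}

Taking $\Lambda=\zz$, we see that a functor whose layers lie in degrees $m\leqslant k<2m$ is
determined by its augmented stabilisation, with no further structure. Taking $m=1$ gives a
model for all polynomial functors away from small primes. The derivatives of a general
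$F\in\Poly_n(\scal)$ at a point of $F(\rr^\infty)$ are, by definition, those of the fibre of
$F\to T_0F$ over that point.

\begin{corollary}\label{cor:rational}
Suppose that $n!$ is a unit of $\Lambda$, and let $B$ be a space. The $n$--polynomial
functors $F\colon\jcal\to\scal$ with $F(\rr^\infty)\simeq B$ and with $\Lambda$--local
derivatives at every point of $B$ form an $\infty$--category equivalent to
$\Fun(B,\coCom^1_{n,\Lambda})$. Based reduced functors correspond to coaugmented coalgebras.
For $\Lambda=\qq$, these are cocommutative coalgebras in diagrams of rational chain
complexes indexed by $\jcal_{\leqslant n}^{\op}$.
\end{corollary}

\begin{example}
Let $n=2$ and invert $2$. A based reduced $1$--polynomial functor has the form
$G=\Omega^\infty H_1\Theta_1$, and \eqref{eq:diag} gives
\[
T_2\Sigma^\infty G\simeq H_1\Theta_1\vee\Sym^2H_1\Theta_1.
\]
By Theorem \ref{thm:triples} and Remark \ref{rmk:kinv}, a based reduced $2$--polynomial
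functor with $\zz[1/2]$--local derivatives therefore amounts to its two derivatives
$\Theta_1$ and $\Theta_2$ together with two arbitrary maps
\[
\Theta_1\longrightarrow\Sigma(\Theta_2)_{hO(1)},\qquad
\Theta_1\wedge\Theta_1\longrightarrow\Sigma\Theta_2.
\]
The first is $O(1)$--equivariant, and it is the attaching map that already occurs for
functors to spectra. The second is equivariant for $O(1)\wr\Sigma_2\subset O(2)$, and it has
no stable counterpart.
\end{example}

\end{document}
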